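\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{open}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\tr}{tr}

\title{Fixed Points of the Pentagram Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov proved that a convex $n$-gon fixed by the pentagram map, with $n$ odd, is a Poncelet polygon. He left open whether convexity is needed over the reals. We show that it can be dropped exactly when $n\leq7$. We also remove the parity assumption: for every $n\geq5$, the convex $n$-gons fixed by the square of the pentagram map are the convex Poncelet polygons. The proofs use a correspondence, similar to that of symplectic friezes, between fixed points, normal difference operators and rows of numbers obeying a local rule.
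\end{abstract}

\section{Introduction}

The pentagram map $T$ was introduced by Schwartz in 1992 \cite{Sch92}. It replaces a polygon by the polygon cut out by its shortest diagonals. The question of which polygons are projectively equivalent to their image goes back to that paper. Clebsch already knew that all pentagons are. Schwartz extended this to Poncelet polygons with an odd number of vertices \cite{Sch07}, see also \cite{LT}.

The main result in the converse direction is due to Izosimov \cite[Theorem~A]{Izo}: a fixed polygon with an odd number of vertices is Poncelet, provided it is convex or satisfies a weaker positivity condition. His proof uses commuting difference operators and their spectral curve. He gives a complex heptagon for which the conclusion fails. He states in \cite[Remark~1.3]{Izo} that the case of arbitrary real polygons is unknown, and he suggests looking for counterexamples in genus~$2$.

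We settle this question for every $n$. Real fixed heptagons are Poncelet. For each odd $n\geq9$ there are real fixed $n$-gons that lie on no conic, and elliptic functions suffice to write them down. We also give a short elementary proof of the convex theorem, which applies to $T^2$ and to both parities of $n$.

The method has a parallel in Morier-Genoud's work on symplectic friezes \cite{MG}, which builds on \cite{CO,MGOST}. There, self-dual polygons in $3$-space are encoded by self-adjoint difference equations, and these by numbers subject to a local rule. The polygon closes when the monodromy is scalar, and a bilinear form preserved by the monodromy reduces the number of closing conditions \cite[Sections~5.3, 5.4 and~5.7]{MG}. We set up three similar descriptions for fixed points of the pentagram map. In our case the invariant form usually removes \emph{all} the closing conditions, and the local rule obeys a maximum principle.

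Part of this correspondence is already in \cite{Izo} for odd $n$: fixed points give commuting operators, they become self-dual after a rescaling, and the two operators are then dual to each other. What we add is the local rule, the closing theorem and their consequences.

Section~\ref{main} states the results and Section~\ref{examples} illustrates them, in particular with a $9$-gon that can be checked by hand. Section~\ref{rows} establishes the correspondence. Convex polygons are treated in Section~\ref{convex} and arbitrary real polygons in Section~\ref{real}. Section~\ref{further} lists what remains open. Appendix~\ref{corner} collects the formulas on corner invariants that we use.

\section{Main results}\label{main}

\subsection{Real fixed points}

A \emph{polygon} is a sequence $P=(v_j)$ in the real or complex projective plane, indexed either by the even or by the odd integers, in which any four consecutive points are in general position. It is \emph{closed}, or an \emph{$n$-gon}, if $v_{j+2n}=v_j$. We always take $n\geq5$, and $P$ has even indices unless stated otherwise. The image $T(P)=(v'_j)$ has indices of the other parity:
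\[
v'_j=(v_{j-3}v_{j+1})\cap(v_{j-1}v_{j+3}).
\]
Thus $P$ and $T^2(P)$ carry the same labels. We write $\simeq$ for projective equivalence respecting the labels. The notation $T^2(P)\simeq P$ includes the assumption that $T(P)$ is a polygon.

For odd $n$, an $n$-gon is \emph{fixed} if a projective map sends each $v_j$ to the opposite vertex $v'_{j+n}$ of $T(P)$. This is the labeling of \cite{Izo}, and it implies $T^2(P)\simeq P$. A polygon is \emph{Poncelet} if its vertices lie on a smooth conic and its sides are tangent to a smooth conic.

\begin{thm}\label{thmreal}
Let $n\geq5$ be odd.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $n\leq7$, every real fixed $n$-gon is Poncelet.
\item[$(ii)$] If $n\geq9$, there are infinitely many projective classes of real fixed $n$-gons, with $n$ distinct vertices, that are neither inscribed in a conic nor circumscribed about one. They can be drawn in $\R^2$ so that $T(P)$ is homothetic to $P$.
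\end{enumerate}
\end{thm}

The proof is in Section~\ref{real}, where we also find all complex fixed heptagons that are not Poncelet.

\subsection{Convex polygons with any number of vertices}

A real $n$-gon is \emph{convex} if it is a strictly convex polygon in some affine chart.

\begin{thm}\label{thmconvex}
For every $n\geq5$, a convex $n$-gon $P$ satisfies $T^2(P)\simeq P$ if and only if it is Poncelet.
\end{thm}

The new part is ``only if''. It covers even $n$, and for odd $n$ its hypothesis is weaker than being fixed. The proof is in Section~\ref{convex}.

If a projective map $g$ satisfies $g(v_j)=v'_{m-j}$ for some odd $m$, then $g^2$ takes $P$ to $T^2(P)$ and respects the labels. This gives the following.

\begin{cor}\label{correv}
A convex $n$-gon is Poncelet if a projective map sends it to its pentagram image and reverses the cyclic order of the vertices.
\end{cor}

\subsection{Pentagram rows and difference equations}

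Lifts $V_j\in\C^3$ of the vertices of a polygon satisfy an equation
\begin{equation}\label{recur}
\alpha_jV_{j-3}-\beta_jV_{j-1}+\gamma_jV_{j+1}-\delta_jV_{j+3}=0
\end{equation}
with non-zero coefficients. The \emph{corner invariants}
\begin{equation}\label{pq}
p_j=\frac{\beta_j\delta_{j-2}}{\gamma_{j-2}\gamma_j},\qquad
q_j=\frac{\gamma_j\alpha_{j+2}}{\beta_j\beta_{j+2}}
\end{equation}
take arbitrary non-zero values and determine the polygon up to $\simeq$, see \cite{OST,Sch08}. The index $j$ is odd when the vertices have even indices, and vice versa.

\begin{defn}
For a sequence $x=(x_j)_{j\in\Z}$ of non-zero complex numbers, put
\[
z_j=x_{j-1}x_{j+1},\qquad s_j=1-z_{j-1}z_j .
\]
We call $x$ a \emph{pentagram row} if no $s_j$ vanishes and the following local rule holds for all $j$:
\begin{equation}\label{rule}
x_js_j=x_{j+1}s_{j+2}.
\end{equation}
\end{defn}

Dividing by $x_jx_{j+1}$ shows that \eqref{rule} holds exactly when
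\begin{equation}\label{hconst}
h=x_j^{-1}+x_{j-1}z_{j-1}+x_jz_j+x_{j+1}z_{j+1}
\end{equation}
does not depend on $j$.

Choose square roots $e_j$ of $x_j$, periodic if $x$ is. Define operators on sequences by
\[
(U\varphi)_j=e_j\varphi_{j+1},\qquad A=(U^*)^{-1}-U^3,
\]
where $*$ is the transpose for the pairing $\langle\varphi,\psi\rangle=\sum\varphi_j\psi_j$. For $\lambda\neq0$, the equation
\begin{equation}\label{eqA}
(A-\lambda A^*)V=0
\end{equation}
splits into two equations of the form \eqref{recur}, one for the even terms of $V$ and one for the odd terms. We denote by $P(x,\lambda)$ the polygon defined by the even terms.

\begin{thm}\label{thmdict}
The rule \eqref{rule} is equivalent to $AA^*=A^*A$. A polygon $P$ satisfies $T^2(P)\simeq P$ if and only if $P\simeq P(x,\lambda)$ for a pentagram row $x$ and some $\lambda\neq0$. If $P$ is an $n$-gon, then $x$ is $2n$-periodic. If moreover $n$ is odd, then $P$ is fixed if and only if $x$ is $n$-periodic.
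\end{thm}

The proof is in Section~\ref{secdict}.

\subsection{Self-dual fixed points}

For odd $n$, an $n$-gon is \emph{self-dual} if a projective duality sends each vertex to the opposite side \cite{FT}. The self-dual fixed points can be described completely.

\begin{thm}\label{thmdual}
Let $n$ be odd. The self-dual fixed $n$-gons are the closed ones among the polygons $P(x,1)$, where $x$ is an $n$-periodic pentagram row. For such a row the following holds.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If the sequence $x_j(1+z_j)$ is not constant, then $P(x,1)$ is closed.
\item[$(ii)$] If it is constant, then so is $H=x_j^{-1}-x_{j-1}-x_j-x_{j+1}$, and $P(x,1)$ is closed if and only if
\[
\sum_I H^{(n-1)/2-|I|}\prod_{j\in I}x_j=0,
\]
where $I$ runs over the subsets of $\Z/n\Z$ without two consecutive elements.
\item[$(iii)$] If the sequence $x_j(1-z_j)$ is constant, then $P(x,1)$ is Poncelet. Otherwise it is neither inscribed in a conic nor circumscribed about one.
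\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{secclose}.

\section{Examples}\label{examples}

\begin{ex}[Poncelet rows]
A constant sequence with $x^4\neq0,1$ is a pentagram row. The regular $n$-gon is $P(x,1)$ for $x^{-2}=1+2\cos(2\pi/n)$. More generally, the rows in the first case of Theorem~\ref{thmdual}(iii) satisfy $x_{j-1}x_jx_{j+1}=x_j-f$ for a constant $f$. This is the recurrence attached to Somos-5 sequences, which is solved by elliptic functions \cite{Hone}.
\end{ex}

\begin{ex}[a fixed $9$-gon with integer coordinates]
Let $x_{j+9}=x_j=x_{-j}$ and
\[
(x_0,\dots,x_4)=\bigl(\tfrac56,\ 1,\ \tfrac25,\ \tfrac43,\ -\tfrac54\bigr).
\]
This is a pentagram row with $h=\frac{27}{10}$. Theorem~\ref{thmdual}(i), applied to the row $\ii x$, gives a fixed $9$-gon. Number its vertices $w_k$, $k\in\Z/9\Z$. The vertex of its image opposite to $w_k$ is $w'_k=(w_{k+3}w_{k+5})\cap(w_{k+4}w_{k+6})$. In suitable coordinates,
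\[
\begin{array}{c|ccccc}
k&0&\pm1&\pm2&\pm3&\pm4\\ \hline
w_k&(0:-4:1)&(\pm1:1:0)&(\mp1:0:1)&(\pm3:-2:5)&(\mp1:-2:4)\\
w'_k&(0:-4:7)&(\pm1:-6:10)&(\mp1:-4:5)&(\pm3:-8:5)&(\mp1:-4:0)
\end{array}
\]
For instance $w'_2=2w_5-3w_7=w_6-2w_8$. The map
\[
(X:Y:Z)\mapsto(X:-6Y-4Z:10Y+5Z)
\]
sends every $w_k$ to $w'_k$. The conic through $w_0,w_{\pm1},w_{\pm2}$ is $4X^2=4Y^2+17YZ+4Z^2$, and it misses $w_3$. This example alone answers Izosimov's question in the negative.
\end{ex}

\begin{ex}[the labels matter]
For even $n$, Schwartz \cite{Sch21} observed that $n$-gons with $(n/2)$-fold rotational symmetry are equivalent to their image under $T^2$, although they need not be Poncelet. Their corner invariants have period $4$ in $j$. Formula \eqref{evol} shows that $T^2$ shifts their labels by one vertex, so they do not contradict Theorem~\ref{thmconvex}.
\end{ex}

\section{Pentagram rows, conics and difference equations}\label{rows}

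\subsection{Proof of Theorem \ref{thmdict}}\label{secdict}

Both $AA^*$ and $A^*A$ equal $-U^2-U^{*2}$ plus a diagonal operator. They agree if and only if the two diagonals agree, that is,
\begin{equation}\label{ell}
\ell_j:=x_j^{-1}+x_{j+1}z_{j+1}=x_{j-1}^{-1}+x_{j-2}z_{j-2}.
\end{equation}
This says that \eqref{hconst} is constant. For a pentagram row we write
\[
L=AA^*=A^*A=\ell-U^2-U^{*2}.
\]

The coefficients of \eqref{eqA} are
\begin{equation}\label{coef}
\alpha_j=\lambda e_{j-1}e_{j-2}e_{j-3},\quad \beta_j=\lambda/e_{j-1},\quad
\gamma_j=1/e_j,\quad \delta_j=e_je_{j+1}e_{j+2}.
\end{equation}
Hence the two polygons it defines have the corner invariants
\begin{equation}\label{pqz}
p_j=\lambda z_{j-1},\qquad q_j=\lambda^{-1}z_j .
\end{equation}
Applying \eqref{rule} twice gives $z_{j-1}s_{j-2}=z_js_{j+2}$. So \eqref{pqz} satisfies the formula \eqref{evol} of the pentagram map for all $j$. Each of the two polygons is thus equivalent to the image of the other, and $T^2(P)\simeq P$ for $P=P(x,\lambda)$.

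Conversely, let $T^2(P)\simeq P$. The corner invariants of $P$ and $T(P)$ together define $p_j,q_j$ for all $j\in\Z$, and \eqref{evol} holds for all $j$, with $s_j=1-q_{j-1}p_{j+1}\neq0$. Therefore
\[
K_1=p_{j+1}s_{j-1}s_js_{j+1}s_{j+2},\qquad K_2=q_js_{j-1}s_js_{j+1}s_{j+2}
\]
do not depend on $j$. Choose $\lambda$ and $\kappa$ with $\lambda^2=K_1/K_2$ and $\kappa^2=\lambda K_2$, and put
\begin{equation}\label{xs}
x_j=\frac{\kappa}{s_js_{j+1}}.
\end{equation}
Then $x_{j-1}x_{j+1}=\lambda q_j=\lambda^{-1}p_{j+1}$. This is \eqref{pqz}, so the two meanings of $s_j$ agree. The rule \eqref{rule} is immediate from \eqref{xs}.

By \eqref{rule}, every pentagram row has the form \eqref{xs}. Hence $x$ has the same periods as $(p_j,q_j)_{j\in\Z}$, which gives the last two assertions. \qed

\medskip
Two consequences of \eqref{pqz} will be used often. First, $\ii x$ is again a pentagram row, and
\begin{equation}\label{sign}
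P(x,-\lambda)\simeq P(\ii x,\lambda).
\end{equation}
Second, by \eqref{dual}, the dual of $P(x,\lambda)$ is equivalent to $T(P(x,\lambda^{-1}))$. A fixed $n$-gon $P(x,\lambda)$ is therefore self-dual exactly when $\lambda=\pm1$. With \eqref{sign}, this proves the first assertion of Theorem~\ref{thmdual}.

\subsection{The conic condition}

For a pentagram row put $f_j=x_j(1-z_j)$ and $d_j=f_{j+1}-f_j$.

\begin{prop}\label{propconic}
Let $x$ be a pentagram row.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $P(x,1)$ is inscribed in a conic, then $d_j=0$ for all even $j$. If it is circumscribed about a conic, then $d_j=0$ for all odd $j$.
\item[$(ii)$] If all $d_j$ vanish, then $P(x,1)$ is Poncelet.
\item[$(iii)$] The sequence $d$ satisfies the linear equation
\begin{equation}\label{linear}
d_{j-1}+\Bigl(1+\frac1{x_jx_{j+1}}\Bigr)d_j+d_{j+1}=0 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
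For odd $j$, by \eqref{conic}, the six vertices $v_{j-5},\dots,v_{j+5}$ lie on a conic if and only if
\[
(1-z_{j-1})s_{j+1}=(1-z_j)s_{j-1}.
\]
Since $x_{j-1}s_{j-1}=x_js_{j+1}$, this means $d_{j-1}=0$. For even $j$ the same equation concerns the dual polygon. This proves (i).

If $f$ is constant, it is not zero, since otherwise $z_j=1$ and $s_j=0$ for all $j$. So no $z_j$ equals $1$. By \eqref{dets}, any five consecutive vertices are then in general position and determine a smooth conic. This conic contains the two neighboring vertices, and by induction all of them. The same holds for the dual polygon, which proves (ii).

Finally, \eqref{hconst} gives $x_{j+2}z_{j+2}-x_{j-1}z_{j-1}=x_j^{-1}-x_{j+1}^{-1}$. Hence
\[
d_{j-1}+d_j+d_{j+1}=f_{j+2}-f_{j-1}
=(x_{j+2}-x_{j-1})-\bigl(x_j^{-1}-x_{j+1}^{-1}\bigr)=-\frac{d_j}{x_jx_{j+1}}.\qedhere
\]
\end{proof}

If $x$ has odd period, then $d$ vanishes as soon as it vanishes on one parity. This proves Theorem~\ref{thmdual}(iii).

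\subsection{The space of solutions}

Let $\K$ be the space of scalar solutions of \eqref{eqA}. It has dimension $6$, and $\K=\K_0\oplus\K_1$, where the summands consist of the solutions supported on even and on odd integers. Since $A$ and $A^*$ commute, they act on $\K$ and exchange the summands.

The operator $A$ is invertible on $\K$. Indeed, $A\varphi=A^*\varphi=0$ gives
\[
\varphi_j=x_{j-1}e_je_{j+1}\varphi_{j+2},\qquad \varphi_{j+2}=x_{j+2}e_{j+1}e_j\varphi_j,
\]
so $s_{j+1}\varphi_j=0$ and $\varphi=0$.

Let $S$ be the shift, $(S\varphi)_j=\varphi_{j+1}$. If $x$ is $2n$-periodic, then $P(x,\lambda)$ is closed exactly when the monodromy $S^{2n}$ is scalar on $\K_0$. Since $A$ is invertible, it is then scalar on all of $\K$.

\begin{lem}\label{lemL}
Let $P=P(x,\lambda)$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Up to transposition, $L|_{\K_0}$ represents the projective map taking $T^2(P)$ to $P$.
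\item[$(ii)$] Suppose that $x$ has odd period and that $L|_{\K_0}$ has an eigenspace of dimension at least $2$. Then $\lambda=\pm1$ and $x_j(\lambda+z_j)$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $V$ be a lift of $P$ whose coordinates form a basis of $\K_0$. The vector $(AV)_j=\lambda(A^*V)_j$ is a combination of $V_{j+1},V_{j+3}$, and also of $V_{j-1},V_{j-3}$. So the short diagonals of the polygon $AV$ are the sides of $P$, and $T$ sends $AV$ to $P$. Hence $T^2$ sends $LV=\lambda^{-1}A^2V$ to $P$. Writing $LV=\Gamma V$ with $\Gamma\in\mathrm{GL}_3$, we get $\Gamma(T^2(P))=P$.

(ii) Let $\mu$ be the eigenvalue. The solutions of $L\varphi=\mu\varphi$ supported on even integers form a plane, which must lie in $\K_0$. They are therefore annihilated by
\[
R=A-\lambda A^*-(U-\lambda U^*)(L-\mu).
\]
Using both expressions \eqref{ell} for $\ell$, one finds
\[
(R\varphi)_j=e_j\bigl(\mu-x_{j-1}(\lambda+z_{j-1})\bigr)\varphi_{j+1}
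-\lambda e_{j-1}\bigl(\mu-x_j(\lambda^{-1}+z_j)\bigr)\varphi_{j-1}.
\]
For odd $j$ the values $\varphi_{j\pm1}$ are arbitrary, so both coefficients vanish. As the period is odd, they vanish for all $j$. Thus $x_j(\lambda+z_j)=\mu=x_j(\lambda^{-1}+z_j)$.
\end{proof}

\subsection{The invariant form and the proof of Theorem \ref{thmdual}}\label{secclose}

It remains to prove (i) and (ii). Let $n$ be odd, $x$ be $n$-periodic and $\lambda=1$. The operator $D=A-A^*$ is skew-adjoint. Let $\chi$ be multiplication by the indicator function of $\{j\geq0\}$, and define
\[
B(\varphi,\psi)=\langle\varphi,D\chi\psi\rangle,\qquad \varphi,\psi\in\K .
\]
This discrete Wronskian is the counterpart of the symplectic form of \cite{CO,MG}.

The sequence $D\chi\psi$ is supported on $\{-3,\dots,2\}$, where the values of $\varphi$ are arbitrary. So if $B(\cdot,\psi)=0$, then $\chi\psi\in\K$, which forces $\psi=0$. Hence $B$ is non-degenerate.

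Let $G$ be a difference operator commuting with $D$. Then $G^*$ also commutes with $D$. The sequence $\varepsilon=G^*\chi\psi-\chi G^*\psi$ has finite support, so $\langle\varphi,D\varepsilon\rangle=-\langle D\varphi,\varepsilon\rangle=0$. It follows that
\begin{equation}\label{adj}
B(G\varphi,\psi)=B(\varphi,G^*\psi).
\end{equation}

(i) Suppose that $x_j(1+z_j)$ is not constant. An eigenvector of $A|_\K$ has a non-zero eigenvalue, so it is determined by its even part. That part is an eigenvector of $L|_{\K_0}=A^2|_{\K_0}$. By Lemma~\ref{lemL}(ii), all eigenspaces of $A|_\K$ are lines. Hence every endomorphism of $\K$ commuting with $A$ is a polynomial in $A$, and in particular $S^n=F(A)$ on $\K$ for a polynomial $F$. Since $A=A^*$ on $\K$, formula \eqref{adj} gives
\[
B(\varphi,S^{-n}\psi)=B(S^n\varphi,\psi)=B(F(A)\varphi,\psi)=B(\varphi,F(A)\psi)=B(\varphi,S^n\psi).
\]
Thus $S^{2n}=\Id$ on $\K$, and the polygon is closed.

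(ii) Suppose that $x_j(1+z_j)=\mu$ for all $j$. Then $H=h-3\mu$ is constant. Put $J=U-U^*$. The coefficient of $\varphi_{j+1}$ in $(J^3\varphi)_j$ is $-e_j(x_{j-1}+x_j+x_{j+1})$, and comparing coefficients gives $D=J(H-J^2)$.

Let $M(\sigma)$ be the transfer matrix of the equation $J\varphi=\sigma\varphi$ over $n$ steps. It satisfies
\[
\det M=-1,\qquad
\tr M=\frac1{e_1\cdots e_n}\sum_I\sigma^{n-2|I|}\prod_{j\in I}x_j,\qquad
M^2=\Id+(\tr M)M .
\]
Let $\sigma$ act on $\K$ as $J$. The dual space of $\K$ is then a free module over $\C[\sigma]/(\sigma(H-\sigma^2))$, with basis the evaluations at $0$ and $1$. In this basis $S^n$ is given by $M(\sigma)$, up to transposition. Since $M(0)^2=\Id$, the monodromy is scalar only if it is the identity. This happens if and only if $\sigma(H-\sigma^2)$ divides $\tr M$, which is the stated equation. \qed

\section{Convex polygons}\label{convex}

We now prove Theorem~\ref{thmconvex}. A convex $n$-gon has lifts for which all determinants of three cyclically ordered vertices are positive. By \eqref{dets}, its corner invariants lie in $(0,1)$.

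Suppose first that $T^2(P)\simeq P$, and use the notation of Section~\ref{secdict}. By \eqref{pqz},
\[
s_j=1-q_{j-1}p_{j+1}=1-p_jq_j .
\]
For each $j$, one of these two expressions involves only invariants of $P$. So all $s_j$ are positive, and so are $K_1$ and $K_2$. We may therefore write $P\simeq P(x,\lambda)$ with
\begin{equation}\label{pos}
\lambda>0,\qquad x_j>0,\qquad z_{j-1}z_j<1,\qquad x_{j+2n}=x_j .
\end{equation}
By Proposition~\ref{propconic}(ii), it suffices to show that $d=0$ and $\lambda=1$.

\subsection{A maximum principle}

\begin{lem}\label{lemmax}
A pentagram row satisfying \eqref{pos} has $d_j=0$ and $z_j<1$ for all $j$.
\end{lem}

\begin{proof}
Put $y_j=x_jx_{j+1}$ and $g_j=y_j/(1+y_j)$, and write $d_j=g_jm_j$. Equation \eqref{linear} becomes
\[
m_j=-g_{j-1}m_{j-1}-g_{j+1}m_{j+1}.
\]
The inequality $y_{j-1}y_{j+1}=z_jz_{j+1}<1$ is equivalent to $g_{j-1}+g_{j+1}<1$. Taking $j$ with $|m_j|$ maximal, we get $m=0$. So $x_j(1-z_j)$ is constant. It is positive because $z_jz_{j+1}<1$.
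\end{proof}

\subsection{The parameter $\lambda$}

\begin{lem}\label{lemlambda}
If \eqref{pos} holds and $P(x,\lambda)$ is closed, then $\lambda=1$.
\end{lem}

\begin{proof}
In this proof $U$ denotes its restriction to $2n$-periodic sequences. Let $u>0$, and consider the sequences $\psi_j=u^j\varphi_j$ with $\varphi$ periodic. On these, $A$ and $A^*$ act through the commuting matrices $A(u)$ and $A(1/u)^*$, where
\[
A(u)=u\,(U^*)^{-1}(\Id-u^2N),\qquad N=U^*U^3 .
\]
Let $\Pi_0$ and $\Pi_1$ be the products of the even and of the odd terms of $x$ over one period. Their squares are products of numbers $z_j$, so both are less than $1$ by Lemma~\ref{lemmax}. The matrix $N^n$ is diagonal, with entries $\Pi_k\sqrt{\Pi_0\Pi_1}$, $k=0,1$. Hence the spectral radius of $N$ equals $u_+^{-2}$ for some $u_+>1$.

For $0<u<u_+$, the matrix
\[
uA(u)^{-1}=\sum_{k\geq0}u^{2k}N^kU^*
\]
is non-negative and irreducible. Its Perron eigenvalue $\rho(u)$ is continuous and increasing. As $u\to u_+$, some entry in position $(j,j+1)$ tends to infinity, while the entry $(j+1,j)$ is at least $e_j$. So $\rho(u)\to\infty$.

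Let $u_+^{-1}<u<u_+$. The Perron eigenvalue of $A(u)^{-1}$ is simple, so its positive eigenvector $\varphi$ is also an eigenvector of the commuting matrix $(A(1/u)^*)^{-1}$. Being positive, it is the Perron vector of that matrix too. Hence the positive sequence $\psi_j=u^j\varphi_j$ satisfies
\[
A\psi=\Lambda(u)A^*\psi,\qquad \Lambda(u)=u^2\,\frac{\rho(1/u)}{\rho(u)} .
\]
The function $\Lambda$ tends to $\infty$ at $u_+^{-1}$ and to $0$ at $u_+$. Choose $u$ with $\Lambda(u)=\lambda$, so that $\psi\in\K$.

The monodromy on $\K$ is scalar, so it equals $u^{2n}$. By \eqref{coef}, its determinant is $\prod_{j=1}^{2n}\alpha_j/\delta_j=\lambda^{2n}$. Thus $\lambda=u^6$, that is, $u^4\rho(u)=\rho(1/u)$. Since $\rho$ is increasing, $u=1$ and $\lambda=1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmconvex}}

Lemmas~\ref{lemmax} and~\ref{lemlambda} show that $P$ is Poncelet. The converse is known for odd $n$ \cite{Sch07}, see also \cite{Zw} for general $n$. We include a short argument.

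Let $P$ be a convex Poncelet polygon. Define $z_{j-1}=p_j$ and $z_j=q_j$ for odd $j$, and $s_j=1-z_{j-1}z_j$ for all $j$. Condition \eqref{conic} for $P$ and its dual says that $1-z_j=Cs_js_{j+1}$ for a constant $C>0$. Its equivalent form \eqref{conic0} reads
\[
z_{j-1}(1-z_{j-2})s_{j+1}=z_j(1-z_{j+1})s_{j-1}.
\]
Together they give $z_{j-1}s_{j-2}=z_js_{j+2}$. So $p_j=z_{j-1}$, $q_j=z_j$ solves \eqref{evol} for all $j\in\Z$, and $T^2(P)\simeq P$. \qed

\section{Real fixed points}\label{real}

\subsection{Heptagons}

Every pentagon is Poncelet, so Theorem~\ref{thmreal}(i) is a consequence of the next statement. Put $\omega=e^{2\pi\ii/7}$. In this subsection only, vertices are numbered by consecutive integers.

\begin{prop}
A complex fixed heptagon that is not Poncelet is equivalent to $(1:\omega^k:\omega^{3k})_k$ or to $(1:\omega^{2k}:\omega^{3k})_k$. Neither is equivalent to a real polygon.
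\end{prop}

These two classes are the example of \cite[Remark~1.3]{Izo} and its complex conjugate.

\begin{proof}
Write the heptagon as $P(x,\lambda)$ with $x$ of period $7$. We claim that $P(x,\lambda')$ is closed for some $\lambda'\neq\lambda$. If $\lambda^2\neq1$, take $\lambda'=\lambda^{-1}$, which gives the dual heptagon up to relabeling. Otherwise we may assume $\lambda=1$ by \eqref{sign}. Then $x_j(1-z_j)$ is not constant, and $P(x,-1)\simeq P(\ii x,1)$ is closed by Theorem~\ref{thmdual}(i).

Since $3\nmid7$, the heptagon has $7$-periodic lifts with $\det(V_{k-1},V_k,V_{k+1})=1$, see \cite{O​ST}. They satisfy
\[
V_{k+2}=a_kV_{k+1}-b_kV_k+V_{k-1}.
\]
Computing the two sides of $\det(V_{k-1},V_k,V_{k+4})=\det(V_{k+4},V_{k+6},V_{k+7})$ gives the frieze relation
\begin{equation}\label{hept}
a_ka_{k+1}a_{k+2}-b_{k+1}a_{k+2}-a_kb_{k+2}+1=b_{k+5}.
\end{equation}
By \eqref{pq}, the polygon $P(x,\lambda')$ is given by the coefficients $(ta_k,t^{-1}b_k)$, where $t^3=\lambda/\lambda'\neq1$. Its monodromy is a cube root of unity. Multiplying $t$ by a cube root of unity $\epsilon$ multiplies the monodromy by $\epsilon^7=\epsilon$, so we may assume that the monodromy is trivial. Then \eqref{hept} also holds for the new coefficients. Subtracting the two relations gives
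\[
(t^3-1)\,a_ka_{k+1}a_{k+2}=(t^{-1}-1)\,b_{k+5}.
\]
Reversing the order of the vertices exchanges $a_k$ and $b_{-k}$. Hence $a_k/(b_{k+3}b_{k+4}b_{k+5})$ is constant as well. Eliminating $b$, we find that
\[
a_{k-2}a_{k-1}^2a_k^2a_{k+1}^2a_{k+2}=m_{k-1}m_{k+1},\qquad m_k=(a_{k-1}a_k)(a_ka_{k+1}),
\]
is constant. So $m_k$ has periods $4$ and $7$, and is constant. In the same way $a_ka_{k+1}$, then $a_k$, then $b_k$ are constant.

The solutions are $7$-periodic, so the heptagon is $(\omega^{r_1k}:\omega^{r_2k}:\omega^{r_3k})$ for three distinct residues $r_1,r_2,r_3$. If they form an arithmetic progression, it is a regular heptagon or heptagram, which is Poncelet. The other triples are the translates of $\{0,1,3\}$ and $\{0,2,3\}$. For these one can take $a=(-1\pm\ii\sqrt7)/2$ and $b=\bar a$. The corner invariant $b/a^2=2/(2-a)$ is not real.
\end{proof}

\subsection{Collinear values of a theta quotient}

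For real $q$ with $0<|q|<1$, consider the theta function
\[
\theta(w)=\prod_{m\geq0}(1-q^mw)(1-q^{m+1}/w),\qquad \theta(qw)=\theta(1/w)=-\theta(w)/w .
\]
Its zeros are the integer powers of $q$. Fix a real $c$ with $q^2<|c|<|q|$, and put
\[
\Psi(w)=\theta(cw)/\theta(w).
\]
On the unit circle $\Psi$ has no zero, has a single pole at $1$, and satisfies
\[
\overline{\Psi(w)}=\Psi(\bar w)=c\,\theta(w/c)/\theta(w).
\]
The following is a form of the classical three-term identity of Weierstrass.

\begin{lem}\label{lemline}
Let $|w|=1$ and $w\neq1$. The points $Z_a=\Psi(a)\Psi(w/a)$, where $|a|=1$ and $a\neq1,w$, lie on one real line of $\C$, perpendicular to the vector $\Psi(w)$. Moreover $Z_a=Z_b$ if and only if $a=b$ or $ab=w$.
\end{lem}

\begin{proof}
The holomorphic functions on $\C^*$ with $F(qt)=F(t)/(wt^2)$ form a space of dimension $2$. It contains all the functions $F_a(t)=\theta(ta)\theta(tw/a)$. The linear map $F\mapsto(F(c),c^2F(1/c),F(1))$ sends
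\[
F_a\mapsto\theta(a)\theta(w/a)\,\bigl(Z_a,\overline{Z_a},1\bigr),\qquad
F_1\mapsto\theta(c)\theta(w)\,\bigl(\Psi(w),-\overline{\Psi(w)},0\bigr).
\]
These two images are independent, so the map is injective. The vector $(Z_a-Z_b,\overline{Z_a-Z_b},0)$ lies in its image, so it is a multiple of the image of $F_1$. Thus $(Z_a-Z_b)/\Psi(w)$ is purely imaginary. Finally, $Z_a=Z_b$ exactly when $F_a$ and $F_b$ are proportional, and we compare their zeros.
\end{proof}

\subsection{Choice of the parameters}

Let $n\geq9$ be odd and put $\delta=\pi/n$. Then $\eta=-e^{-\ii\delta}$ is a primitive $n$-th root of unity.

\begin{lem}\label{lemparam}
There exist $q$ and $c$ as above such that $\Psi(\eta)$ and $\Psi(\eta^2)$ are both real.
\end{lem}

\begin{proof}
Take $q=-Q$, $r=Q^\sigma$ and $c=qr$, with $0<Q<1$ and $0\leq\sigma\leq1$. Then $\Psi(w)=-\theta(rw)/(rw\,\theta(w))$. For $k=1,2$, the function $g_k(t)=\Arg(1-t\eta^k)$ is smooth and monotone on $[-1,1]$, with $g_k(0)=0$ and
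\[
g_1(1)=-\tfrac\delta2,\quad g_1(-1)=\tfrac\pi2-\tfrac\delta2,\quad
g_2(1)=\tfrac\pi2-\delta,\quad g_2(-1)=-\delta .
\]
A continuous argument of $\theta(r\eta^k)/\theta(\eta^k)$ is
\[
\phi_k(Q,\sigma)=\sum_{m\geq0}\bigl(g_k(q^mr)-g_k(q^{m+1}/r)\bigr)-g_k(1).
\]
The argument of $\Psi(\eta^k)$ is $\phi_k+k\delta$ modulo $\pi$. It is therefore enough to find a zero of the map
\[
\Phi=(\phi_1+\delta,\ \phi_2+2\delta)
\]
with $0<\sigma<1$. We examine $\Phi$ on the sides of a rectangle $[Q_0,Q_1]\times[0,1]$.

\emph{The sides $\sigma=0$ and $\sigma=1$.} The sums telescope. For $\sigma=0$ we get $\phi_1=0>-\delta$. For $\sigma=1$ we get $\phi_1=-g_1(1)-g_1(-1)=\delta-\frac\pi2<-\delta$.

\emph{The side $Q=Q_1$, close to $1$.} Subtract the series at $r=1$, for which $\phi_k=0$, and apply Taylor's formula to each term. Uniformly in $\sigma$,
\[
\phi_k=-2\sigma(1-Q)\sum_{m\geq0}q^mg_k'(q^m)+O(1-Q).
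\]
The even and the odd terms of $2(1-Q)\sum q^mg_k'(q^m)$ are asymptotic to Riemann sums for $g_k(1)$ and $g_k(-1)$. So $\phi_k\to-\sigma(\frac\pi2-k\delta)$ uniformly as $Q\to1$. For $Q_1$ close to $1$, it follows that $\phi_2>-2\delta$ wherever $\phi_1=-\delta$.

\emph{The side $Q=Q_0$, close to $0$.} Uniformly in $\sigma$,
\[
\phi_k=g_k(r)-g_k(-Q/r)-g_k(1)+O(Q).
\]
If $r\geq\sqrt Q$, then $\phi_1\geq-O(\sqrt Q)>-\delta$. If $r<\sqrt Q$, then
\[
\phi_2\leq2\delta-\tfrac\pi2+O(\sqrt Q)<-2\delta .
\]
The last inequality holds for small $Q$ because $n>8$. So $\phi_2<-2\delta$ wherever $\phi_1=-\delta$.

The first two sides are thus mapped into opposite open half-planes bounded by the vertical axis. The image of the third side meets this axis only above the origin, and that of the fourth only below it. Hence the image of the boundary winds once around the origin, and $\Phi$ vanishes inside the rectangle.
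\end{proof}

\subsection{Proof of Theorem \ref{thmreal}(ii)}

Take $q$ and $c$ from Lemma~\ref{lemparam}, and let $y_k=\Psi(\eta^{\pm k})\in\R\setminus\{0\}$ for $k=1,2$. For $|\xi|=1$ with $\xi^n\neq1$, define
\begin{equation}\label{vertices}
v_j=\Psi(\xi\eta^j)\in\C=\R^2,\qquad j\in\Z .
\end{equation}
Then $v_{j+n}=v_j$. Let $P$ be the sequence of the $v_j$ with $j$ even. Apply Lemma~\ref{lemline} with $w=\xi\eta^j$ and $a=\eta^{\pm1},\eta^{\pm2}$. It shows that
\begin{equation}\label{four}
y_2v_{j-2},\quad y_1v_{j-1},\quad y_1v_{j+1},\quad y_2v_{j+2}
\end{equation}
are four distinct points of a line $l_j$ perpendicular to $v_j$.

\emph{$P$ is a polygon.} Suppose that $v_{j-2},v_j,v_{j+2}$ are collinear. Then $l_{j-1}=l_{j+1}$, so $v_{j-3},v_{j-1},v_{j+1},v_{j+3}$ are collinear. By induction, and since $v_{j+n}=v_j$, all the $v_j$ lie on one line. They are also all perpendicular to it, so they coincide. This contradicts \eqref{four}.

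Hence $l_{j-1}\neq l_{j+1}$, and these lines meet at $y_1v_j$. They join $y_2v_{j-3}$ to $y_2v_{j+1}$ and $y_2v_{j-1}$ to $y_2v_{j+3}$, and none of these four points equals $y_1v_j$. So any four consecutive vertices of $P$ are in general position.

\emph{$P$ is fixed.} The previous paragraph shows that $v'_j=(y_1/y_2)v_j$ for odd $j$. Thus the homothety of ratio $y_1/y_2$ sends each vertex $v_j$ of $P$ to $v'_{j+n}$.

\emph{$P$ is neither inscribed nor circumscribed.} Write $P\simeq P(x,\lambda)$ with $x$ of period $n$. The map taking $T^2(P)$ to $P$ is a homothety, so it has an eigenspace of dimension at least $2$. By Lemma~\ref{lemL} and \eqref{sign}, we may assume that $\lambda=1$ and that $x_j(1+z_j)$ is constant.

Suppose that $P$ is inscribed or circumscribed. By Theorem~\ref{thmdual}(iii), $x_j(1-z_j)$ is constant too, so $x$ is constant. Then a projective map sends $v_j$ to $v_{j+2}$ for all even $j$. The points \eqref{four} for even $j$ are, up to a common factor, vertices of $P$ and $T(P)$. Their cross-ratio is therefore the same for all even $j$, and by periodicity for all $j$.

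This cross-ratio equals $C(\xi\eta^j)$, where $C(w)$ is the cross-ratio of the four numbers $\Psi(a)\Psi(w/a)$, $a=\eta^{\pm1},\eta^{\pm2}$. The function $C$ is meromorphic on $\C^*$. By Lemma~\ref{lemline}, exactly two of the four numbers coincide at $w=\eta^3$, and all four are distinct at $w=\eta^4$. So $C(\eta^3)\neq C(\eta^4)$, and $C(\xi\eta^3)\neq C(\xi\eta^4)$ for all but finitely many $\xi$ on the unit circle. For these $\xi$, the polygon $P$ is neither inscribed nor circumscribed.

The $n$ functions \eqref{vertices} of $\xi$ have different poles, so the vertices are distinct for all but finitely many $\xi$. Finally, $C(\xi)$ is a non-constant projective invariant of $P$. We thus obtain infinitely many classes. \qed

\section{Further investigations}\label{further}

\subsection{Fixed points that are not self-dual}

Theorem~\ref{thmdual} decides when $P(x,\lambda)$ is closed only for $\lambda=\pm1$. The two exceptional complex heptagons have $\lambda\neq\pm1$, whereas all our real examples are self-dual.

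\begin{open}
Is there a real fixed $n$-gon that is not self-dual?
\end{open}

\subsection{Other labelings}

Arbitrary labelings are discussed in \cite[Remark~1.2]{Izo}. For convex polygons, Corollary~\ref{correv} covers all those that reverse the cyclic order. Our local rule does not apply to a general cyclic shift.

\begin{open}
For a given odd $m$, describe the convex $n$-gons admitting a projective map $v_j\mapsto v'_{j+m}$.
\end{open}

\appendix
\section{Corner invariants}\label{corner}

Corner invariants and their behavior under $T$ and duality are due to Schwartz \cite{Sch08}, see also \cite{OST}. We derive the formulas in our labeling.

\subsection{Determinants}

Write $[i,j,k]=\det(V_i,V_j,V_k)$. Choose lifts, not necessarily periodic, for which three consecutive vertices have determinant $1$. Then
\[
V_{j+3}=a_jV_{j+1}-b_jV_{j-1}+V_{j-3},\qquad
p_j=\frac{b_j}{a_{j-2}a_j},\qquad q_j=\frac{a_j}{b_jb_{j+2}} .
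\]
With $s_{j+1}=1-q_jp_{j+2}$, the recurrence gives
\begin{equation}\label{dets}
\begin{gathered}
{[j-3,j-1,j+3]}=a_j,\qquad [j-3,j+1,j+3]=b_j,\\
[j-5,j-3,j+3]=a_{j-2}a_j(1-p_j),\qquad [j-3,j+3,j+5]=b_jb_{j+2}(1-q_j),\\
[j-3,j+1,j+5]=b_ja_{j+2}s_{j+1}.
\end{gathered}
\end{equation}

\subsection{The pentagram map and duality}

The vectors $V'_j=V_{j-3}+a_jV_{j+1}=b_jV_{j-1}+V_{j+3}$ lift $T(P)$. Put $m_j=b_{j-1}a_{j+1}s_j$. The determinants of these vectors are
\[
[j-2,j,j+2]'=m_{j-1}m_{j+1},\qquad
\frac{[j-2,j,j+4]'}{[j-2,j,j+2]'}=a_{j+4},\qquad
\frac{[j-4,j,j+2]'}{[j-2,j,j+2]'}=b_{j-4}.
\]
So $T(P)$ is a polygon if and only if no $s_j$ vanishes. Its corner invariants have indices of the other parity, and they are
\begin{equation}\label{evol}
p_j=p_{j+1}\,\frac{s_{j+2}}{s_{j-2}},\qquad q_j=q_{j-1}\,\frac{s_{j-2}}{s_{j+2}} .
\end{equation}

The sides $W_j=V_{j-1}\times V_{j+1}$ satisfy $W_{j+3}=b_{j+1}W_{j+1}-a_{j-1}W_{j-1}+W_{j-3}$. Hence the dual polygon has the corner invariants
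\begin{equation}\label{dual}
p^*_j=q_{j-1},\qquad q^*_j=p_{j+1}.
\end{equation}

\subsection{Six points on a conic}

Six points $1,\dots,6$ lie on a conic, possibly singular, if and only if
\[
[123][145][246][356]=[124][135][236][456].
\]
This is the bracket form of Pascal's theorem. For $v_{j-5},\dots,v_{j+5}$, formulas \eqref{dets} turn it into
\begin{equation}\label{conic0}
p_j(1-q_{j-2})s_{j+1}=q_j(1-p_{j+2})s_{j-1}.
\end{equation}
Since $p_j(1-q_{j-2})=s_{j-1}-(1-p_j)$ and $q_j(1-p_{j+2})=s_{j+1}-(1-q_j)$, it is equivalent to
\begin{equation}\label{conic}
(1-p_j)s_{j+1}=(1-q_j)s_{j-1}.
\end{equation}

\end{document}
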